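\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{tom}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Symmetries and limits of minimal Lagrangian tori in toric K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N^{2n}$, $n\geq 2$, be a compact K\"ahler-Einstein manifold with positive scalar curvature and an effective $T^n$-action, and let $L$ be its minimal Lagrangian orbit. Goldstein showed that $L$ is a limit of non-flat immersed minimal Lagrangian tori invariant under a suitable $(n-1)$-torus. We prove that every proper subtorus $S\subset T^n$, of any dimension, is the identity component of the isometry groups of such a sequence of tori, unless its Lie algebra is the kernel of a root. In that case the $S$-invariant tori near $L$ are all flat. We also prove that tori with finite isometry groups approach $L$ from every possible direction: each Lagrangian Jacobi field on the universal cover of $L$ is a rescaled limit of them.
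\end{abstract}

\section{Introduction}
This paper studies the minimal Lagrangian tori which accumulate on the minimal orbit of a toric K\"ahler-Einstein manifold. We determine which subtori occur as their groups of continuous symmetries, and from which directions they approach the orbit.

Throughout, $N^{2n}$, $n\geq2$, is a compact connected K\"ahler-Einstein (K-E) manifold, normalized by $Ric=g$, on which $T=T^n$ acts effectively by holomorphic isometries. Goldstein \cite{Go} proved that exactly one regular orbit $L$ is minimal. He also found a subtorus $T^{n-1}$ for which $L$ is a limit of non-flat $T^{n-1}$-invariant immersed minimal Lagrangian tori. Codimension one is essential to his method, which reduces the problem to the flow of a vector field. We will treat all subtori $S\subset T$, down to the trivial one.

In Section 2 we write a Lagrangian near $L$ as the graph $L_f$ of the gradient of a function $f$ on the universal cover $\R^n$ of $L$. Minimality becomes a single elliptic equation, with linearization $\Delta h+h=0$. We also describe the Killing fields of an almost flat torus.

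In Section 3 the subtorus has codimension one and the equation is an ODE. We compare the periods of its small and large solutions by means of a sharp bound on the width of the moment polytope. The equality case of this bound singles out the roots of the isometry group of $N$.

In Section 4 the codimension is at least two. We correct a finite sum of plane waves to an exact periodic solution. This requires an invertible twist matrix, and a lattice of frequencies in which only the chosen waves are nearly resonant. We show that both can be arranged, with no further hypothesis on $N$. The outcome is the following Theorem:

\begin{tom}
Let $N^{2n}$, $n\geq 2$, be a compact K-E manifold with $Ric=g$ and an effective $T^n$-action, and let $L$ be its minimal orbit.

i) Let $S\subset T^n$ be a subtorus. A sequence of non-flat $S$-invariant immersed minimal Lagrangian tori locally converging to $L$ exists if and only if $S\neq T^n$ and the Lie algebra of $S$ is not the kernel of a root. In that case the tori can be chosen so that the identity component of the isometry group of each of them is exactly $S$.

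ii) Let $h$ be any solution of $\Delta h+h=0$ on the universal cover of $L$. There are immersed minimal Lagrangian tori $L_{f_k}$ with finite isometry groups, locally converging to $L$, and positive numbers $\epsilon_k\to0$, such that $f_k/\epsilon_k\to h$ in $C^\infty$ on compact sets.
\end{tom}

Local convergence means that the tori are quotients of graphs $L_{f_k}$ with $\nabla f_k\to0$ uniformly, together with all derivatives. This is the notion of \cite{Go}, expressed on the universal cover. Isometry groups are those of the induced metrics, and $S$-invariance means that the vector fields generating $S$ are tangent to the torus. Part ii) is sharp, since every such rescaled limit satisfies the linearized equation.

For $N=\mathbb{C}P^n$ the $T^{n-1}$-invariant tori were studied by Castro and Urbano \cite{CU} and Haskins \cite{Ha} when $n=2$, and by Joyce \cite{Jo} for all $n$. Joyce found the exceptional weights $(-1,0,\ldots,0,1)$, which are the roots, and the idea of comparing the two limits of the period is taken from his paper. Carberry and McIntosh \cite{CM} used integrable systems to construct tori of every even spectral genus in $\mathbb{C}P^2$. Product constructions \cite{CLU,HK,LZ} turn these into tori with small symmetry groups in $\mathbb{C}P^n$. Those methods are special to projective space. On general toric manifolds, the minimal tori that we know of in the literature have cohomogeneity at most one \cite{Go,FKW}, apart from products. As far as we know, i) is new for general $N$, and ii) is new already for $\mathbb{C}P^n$. One cannot ask for embedded tori, since by Luo, Ma and Yin \cite{LMY} the Clifford torus is the only embedded one in $\mathbb{C}P^2$.

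The use of a twist condition to produce solutions of long period goes back to Birkhoff and Lewis \cite{BL}; see \cite{BB} for Hamiltonian PDEs. Part ii) is a nonlinear analogue of inverse localization for eigenfunctions of flat tori \cite{EGP}. The maximum principle was applied to second derivatives of toric K-E potentials by Klartag \cite{Kl}.

\section{Lagrangian graphs over the minimal orbit}
\subsection{The minimality equation}
Let $\ft$ be the Lie algebra of $T$ and let $y:N\to\ft^*$ be the moment map with mean zero. We use three standard facts.

(a) (See \cite{Do}.) The image of $y$ is a simple polytope $P=\{\ell_a\geq0\}$, where $\ell_a=1+\nu_a\cdot y$ and the $\nu_a$ are the primitive inward normals. Over the interior of $P$ there are angle coordinates $\theta$ in which the K\"ahler form is $dy\wedge d\theta$ and the metric is
\[ G(y)(dy,dy)+H(y)(d\theta,d\theta),\qquad G=D^2u,\quad H=G^{-1}, \]
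with $u$ real analytic and strictly convex. Let $x=\nabla u$ and let $\phi(x)$ be the Legendre transform of $u$. Then $x+i\theta$ are holomorphic coordinates, $y=\nabla\phi$, $H=D^2\phi$, and
\begin{equation}\label{KE}
\log\det D^2\phi=-2\phi+const,\qquad\mbox{so that}\qquad d\log\det G=2G(y,dy).
\end{equation}

(b) (See \cite{ACGT}.) The matrix $H$ is smooth on $P$. Along the facet $\ell_a=0$ we have $H\nu_a=0$ and $d(H(\nu_a,\nu_a))=2\nu_a$.

(c) (Demazure \cite{De} and Matsushima \cite{Ma}.) $T$ is a maximal torus of the isometry group of $N$. The roots of this group are the $\alpha\in\ft^*$ such that $\nu_a\cdot\alpha=1$ and $\nu_b\cdot\alpha=-1$ for some $a,b$, and $\nu_c\cdot\alpha=0$ for all other $c$.

The minimal orbit is $L=\{y=0\}$. We use its flat metric to identify $\ft$ and $\ft^*$ with Euclidean $\R^n$, so that $G(0)=I$ and $T=\R^n/\Gamma$. A vector $m$ is called \emph{rational} if $m\cdot\Gamma\subset2\pi\Q$. For a subtorus $S$ with Lie algebra $\fs$ we write $W=\fs^\perp$. Rational vectors are dense in $W$.

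Let $C$ and $D$ be the symmetric tensors of third and fourth derivatives of $u$ at $0$. Differentiating (\ref{KE}) gives
\begin{equation}\label{trace}
\sum_iC_{iil}=0,\qquad \sum_iD_{iilm}=2\delta_{lm}+\sum_{i,j}C_{ijl}C_{ijm}.
\end{equation}

For a function $f$ on $\R^n$ with gradient in the interior of $P$, the graph $y=\nabla f(\theta)$ is an immersed Lagrangian $L_f$, with induced metric
\begin{equation}\label{metric}
g_f=H(\nabla f)+D^2f\,G(\nabla f)\,D^2f .
\end{equation}
If the periods of $f$ in $\Gamma$ form a subgroup of finite index, we divide by this subgroup and regard $L_f$ as an immersed torus.

\begin{lem}\label{eq}
$L_f$ is minimal if and only if the function
\[ \E(f)=\tr\arctan\big(G(\nabla f)D^2f\big)+f \]
is constant.
\end{lem}
{\bf Proof:} Put $\beta=\E(f)-f$, $z=x+i\theta$ and $\Omega=dz_1\wedge\ldots\wedge dz_n$. On $L_f$ we have $dz=i(I-iGD^2f)d\theta$. By (\ref{KE}), $|\Omega|$ is a constant multiple of $e^\phi$. So the unit section $\kappa$ of the canonical bundle which restricts to the volume form of $L_f$ is a constant multiple of $e^{i\beta-\phi}\Omega$. Since $\nabla\Omega=(\partial\log|\Omega|^2)\Omega=(y\cdot dz)\Omega$, along $L_f$ we get
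\[ \nabla\kappa=(i\,d\beta-y\cdot dx+y\cdot dz)\kappa=i\,d(\beta+f)\,\kappa . \]
A Lagrangian is minimal exactly when $\kappa$ is parallel along it (see the proof of Lemma 1 in the preprint \cite{Go}). Q.E.D.

\medskip
For minimal graphs we normalize $f$ by $\E(f)=0$. The value of $f$ is then determined by $\nabla f$ and $D^2f$. Hence $L_f$ is $S$-invariant if and only if $f$ is invariant under translation by $\fs$.

\subsection{Killing fields of almost flat tori}
For a periodic function $F$, possibly vector or matrix valued, let $\|F\|=\sum_m|\hat F(m)|$. This norm is submultiplicative and dominates the supremum norm. On vector valued functions let $\mathcal R$ be the operator which kills the mean and projects $\hat F(m)$ onto the line $\R m$ for $m\neq0$. It has norm at most $1$.

Let $g=I+\gamma$ be a smooth metric on a torus $\R^n/\Gamma'$. For $e\in\R^n$ let $\lambda_e=e\cdot d\theta+d\psi_e$ be the harmonic form in the class of $e\cdot d\theta$.

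\begin{lem}\label{kill}
Suppose that $\|\gamma\|$ is small. The following hold, with constants independent of $\Gamma'$.

i) $\nabla\psi_e=-\mathcal R\big[\frac12(\tr\gamma)e-\gamma e\big]+O(\|\gamma\|^2|e|)$ in the norm $\|\cdot\|$.

ii) A Killing field $X$ preserves the functions $|\lambda_e|_g^2$. It determines a vector $\zeta(X)\in\R^n$ with $\lambda_e(X)=e\cdot\zeta(X)$ for all $e$, and $\sup|X-\zeta(X)|=O(\|\gamma\||\zeta(X)|)$.

iii) If $g$ is $\fs$-invariant and has a Killing field not in $\fs$, then it has one for which $\zeta(X)$ is a unit vector in $W$.
\end{lem}
{\bf Proof:} Let $A=\sqrt{\det g}\,g^{-1}=I+\frac12(\tr\gamma)I-\gamma+O(\|\gamma\|^2)$. Harmonicity says that $A(e+\nabla\psi_e)$ is divergence free, so
\[ \nabla\psi_e=-\mathcal R[(A-I)(e+\nabla\psi_e)]. \]
This gives i). A Killing field preserves harmonic forms, so $d(\lambda_e(X))=\mathcal L_X\lambda_e=0$. Together with i) this gives ii). Finally $\zeta$ is linear and injective, and it is the identity on $\fs$, which gives iii). Q.E.D.

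\section{Subtori of codimension one}
\subsection{The width of the moment polytope}
\begin{lem}\label{width}
For any two facets we have $|\nu_1-\nu_2|\leq2$. If equality holds then $\frac12(\nu_1-\nu_2)$ is a root.
\end{lem}
{\bf Proof:} On $N'=\{\ell_1\ell_2>0\}\subset N$ put $s=\nu_1+\nu_2$ and
\[ \sigma=\ell_1+\ell_2,\qquad w=\frac{\ell_1-\ell_2}{\sigma},\qquad e=\nu_1-\nu_2-ws=\frac2\sigma(\ell_2\nu_1-\ell_1\nu_2), \]
\[ E=H(e,e),\qquad K=\sigma(1-w^2)=\frac{4\ell_1\ell_2}\sigma,\qquad \Phi=\frac E{2K},\qquad \mu=\frac{H(e,s)}\sigma . \]
On $L$ we have $\Phi=\frac14|\nu_1-\nu_2|^2$, so it suffices for the inequality to show that $\Phi\leq1$. By (b), $H(\nu_a,\nu_a)=2\ell_a+O(\ell_a^2)$ and $H(\nu_1,\nu_2)=O(\ell_1\ell_2)$. Hence $\Phi=1+O(\ell_1\ell_2/\sigma)$, and $\Phi$ extends continuously by $1$ to $N-N'$.

We compute at a point over the interior of $P$, in linear coordinates $x$ for which $D^2\phi=I$ at this point. On invariant functions the Laplacian of $N$ is $\Delta_N=\phi^{ij}\partial_i\partial_j$. Differentiating (\ref{KE}) once and twice gives
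\[ \Delta_N\ell_a=2-2\ell_a,\qquad \Delta_N\phi_{lm}=\sum_{i,j}\phi_{ijl}\phi_{ijm}-2\phi_{lm}. \]
Also $\nabla\sigma=s$ and $\nabla w=e/\sigma$, and therefore $\sigma\Delta_Nw=-4w-2\mu$. With $A=D^3\phi(e,\cdot,\cdot)$ we find
\begin{align*}
\nabla E&=Ae-2\mu e, \qquad\qquad \nabla K=(1-w^2)s-2we,\\
\Delta_NE+2E&=|A|^2-4\,Ae\cdot s/\sigma+2E|s|^2/\sigma^2+8w\mu+4\mu^2,\\
\Delta_NK+2K&=4(1+w^2)-4\Phi(1-w^2).
\end{align*}
Let $s^\perp$ be the component of $s$ orthogonal to $e$, let $A^\perp$ be the restriction of the form $A$ to $e^\perp$, and let $Z=E|s^\perp|^2/\sigma^2$. Differentiating $E=2\Phi K$ gives
\begin{equation}\label{Ae}
Ae=(3\mu-4\Phi w)e+Es^\perp/\sigma+2K\nabla\Phi .
\end{equation}
We have $E|s|^2/\sigma^2=\mu^2+Z$. Up to terms $O(|\nabla\Phi|)$, (\ref{Ae}) gives
\[ |A|^2=(3\mu-4\Phi w)^2+2Z+|A^\perp|^2,\qquad Ae\cdot s/\sigma=(3\mu-4\Phi w)\mu+Z . \]
Substitute these in $2K\Delta_N\Phi=\Delta_NE-2\Phi\Delta_NK+O(|\nabla\Phi|)$. The terms in $Z$ cancel, and we obtain
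\begin{equation}\label{max}
2K\Delta_N\Phi=3\mu^2-8(\Phi-1)w\mu+8\Phi(\Phi-1)(1+w^2)+|A^\perp|^2+O(|\nabla\Phi|).
\end{equation}
The constant in the last term is bounded on compact subsets of $N'\cap\{\Phi>0\}$, because $|s|$, $E^{\pm1}$, $K$, $\sigma^{-1}$ and $|\nabla\Phi|$ are bounded there. Minimizing over $\mu$ we get
\[ 2K\Delta_N\Phi\geq 8\Phi(\Phi-1)(1+w^2)-\tfrac{16}3(\Phi-1)^2w^2-O(|\nabla\Phi|). \]
By continuity this also holds on the singular orbits in $N'\cap\{\Phi>0\}$. At a maximum with $\Phi>1$ the right side would be positive, which is impossible. So $\Phi\leq1$.

Suppose that $\Phi=1$ on $L$. The strong maximum principle gives $\Phi\equiv1$, and then (\ref{max}) gives $\mu=0$ and $A^\perp=0$. By (\ref{Ae}),
\[ A_{ij}=-2we_ie_j/K+(e_is_j+s_ie_j)/\sigma . \]
Hence $\partial_j(He)_i=A_{ij}-s_ie_j/\sigma=e_i\,\partial_jK/K$, which says that $\alpha=He/K$ is constant. Its value on $L$ is $\frac12(\nu_1-\nu_2)$. From $s\cdot\alpha=0$ and $e\cdot\alpha=2$ we get $\nu_1\cdot\alpha=1$ and $\nu_2\cdot\alpha=-1$. At an interior point of any other facet $H\nu_c=0$ and $K>0$, so $\nu_c\cdot\alpha=0$. Thus $\alpha$ is a root. Q.E.D.

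\subsection{Periodic orbits}
In this section $W=\R v$ with $|v|=1$. Put $p_\pm=\max_a(\pm\nu_a\cdot v)>0$. By Lemma \ref{width},
\begin{equation}\label{pp}
p_++p_-\leq2,\quad\mbox{with equality only if $v$ is a root.}
\end{equation}
The point $tv$ is interior to $P$ for $t$ in the interval $J=(-1/p_+,1/p_-)$. Let $\chi(t)=G(tv)(v,v)$. Since $\chi(t)\geq(\nu_a\cdot v)^2/H(tv)(\nu_a,\nu_a)$, fact (b) shows that $\chi$ blows up at each end of $J$ at least as fast as the inverse of the distance to it.

\begin{lem}\label{root}
The restriction of $H(tv)$ to $\fs$ is independent of $t$ if and only if $v$ is proportional to a root. In this case every $S$-invariant minimal graph is flat.
\end{lem}
{\bf Proof:} By Cramer's rule $\det G=\chi/\det(H|_\fs)$ at $tv$. If $H|_\fs$ is constant, (\ref{KE}) gives $\chi'/\chi=2t\chi$, so $\chi=1/(1-t^2)$. Then $J=(-1,1)$, and $v$ is a root by (\ref{pp}).

Conversely, if $v$ is proportional to a root, there is a Killing field $Y\notin\ft$ of $N$ commuting with $\fs$. Its flow preserves the functions $X\cdot y$ and $H(X,X)$ for $X\in\fs$. In particular it preserves the set $\{y\in\R v\}$. The field $Y$ is not tangent to $L$. Otherwise it would agree on the flat torus $L$ with an element of $\ft$, and the difference, being holomorphic and zero on a Lagrangian, would vanish. So some trajectory of $Y$ starting on $L$ passes through an interval of values of $t$. On this interval $H(tv)|_\fs$ is constant, and by analyticity it is constant on $J$.

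In this case use coordinates $\theta'\in\fs$ and $s=v\cdot\theta$. By (\ref{metric}), the metric of an $S$-invariant graph has the form $|d\theta'+A(s)ds|^2+c(s)^2ds^2$, which is flat. Q.E.D.

\begin{lem}\label{ode}
If $v$ is not proportional to a root, there are minimal Lagrangian tori $L_{f_k}$, locally converging to $L$, whose algebra of Killing fields is $\fs$.
\end{lem}
{\bf Proof:} For $f=F(v\cdot\theta)$ the equation $\E(f)=0$ reads
\[ \chi(F')F''=-\tan F,\qquad |F|<\pi/2 . \]
It has the first integral $U(F')-\log\cos F=c$, where $U(t)=\int_0^t\tau\chi(\tau)d\tau$ tends to infinity at both ends of $J$. So for each $c>0$ the solution is periodic. Its period $\Theta(c)$ is analytic in $c$ and tends to $2\pi$ as $c\to0$.

Let $c\to\infty$ and fix a compact interval $J'\subset J$. While $F'\in J'$, the first integral forces $|\tan F|$, and hence $|F''|$, to be uniformly large. As $F'$ crosses $J'$ twice per period, the time spent there tends to $0$. In the remaining time $F$ rises by $\pi-o(1)$ with $F'$ to the right of $J'$, and falls by $\pi-o(1)$ with $F'$ to the left of $J'$. Letting $J'$ exhaust $J$ and using (\ref{pp}), we get
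\[ \Theta(c)\to\pi(p_++p_-)<2\pi . \]
So $\Theta$ is not constant on any interval. Hence there are $c_k\to0$ for which $\Theta(c_k)$ is commensurable with the generator of $v\cdot\Gamma$. The corresponding graphs $L_{f_k}$ are tori, and they locally converge to $L$.

By Lemma \ref{root} and analyticity, some $X\in\fs$ has non-constant length on $L_{f_k}$. So $L_{f_k}$ is not flat. The metric $g_{f_k}$ depends on one variable, with period tending to $2\pi$, and it converges smoothly to $I$. Thus $\|g_{f_k}-I\|\to0$ and Lemma \ref{kill} applies. If there were a Killing field outside $\fs$, the map $\zeta$ would be onto, and Killing fields would span every tangent space. All the functions $|\lambda_e|^2$ would then be constant. The metric would have constant coefficients in a coframe of closed forms, and so it would be flat, a contradiction. Q.E.D.

\section{Subtori of higher codimension}
From now on $r=\dim W\geq2$, and $\Sp$ is the unit sphere of $W$. We look for solutions close to $\epsilon\sum_{j=1}^qa_j\sin(\xi_j\cdot\theta)$, with $\xi_j\in\Sp$ and $a_j>0$.

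\subsection{Solutions with prescribed frequencies}
For $\xi,\eta\in\Sp$ with $\xi\cdot\eta\neq\pm\frac12$ define
\[ b(\xi,\eta)=2(\xi\cdot\eta)^2-D(\xi,\xi,\eta,\eta)+\frac{C(\xi,\eta,\xi+\eta)^2}{1+2\xi\cdot\eta}+\frac{C(\xi,\eta,\xi-\eta)^2}{1-2\xi\cdot\eta}. \]
The \emph{twist matrix} $B$ of $(\xi_1,\ldots,\xi_q)$ has entries $B_{ij}=b(\xi_i,\xi_j)$ for $i\neq j$, and $B_{ii}=\frac12b(\xi_i,\xi_i)$.

Let $d\in\R^q$. An \emph{admissible sequence} for $(\xi_j)$ and $d$ consists of positive numbers $\epsilon_k\to0$, lattices $M_k\subset W$ of rational vectors, and vectors $\xi_j^k\in M_k$ converging to $\xi_j$, such that:
\begin{itemize}
\item[(A1)] $(|\xi_j^k|^2-1)/\epsilon_k^2\to d_j$.
\item[(A2)] The minimum of $\big||m|^2-1\big|/\epsilon_k^2$ over $m\in M_k-\{\pm\xi_1^k,\ldots,\pm\xi_q^k\}$ tends to infinity.
\item[(A3)] For some fixed $\rho\in(0,1)$, the set $\Sigma_k=\{m\in M_k:\big||m|^2-1\big|<\rho\}$ does not contain the sum of any two of its elements.
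\end{itemize}
For a function with frequencies in $M_k$ put $\|f\|_s=\sum(1+|m|)^se^{|m|}|\hat f(m)|$.

\begin{lem}\label{exist}
Suppose that $\xi_1,\ldots,\xi_q$ are linearly independent over $\Q$, and that $B$ is defined and invertible. Let $a_j>0$, and take an admissible sequence for $d_i=\frac14\sum_jB_{ij}a_j^2$. Then for large $k$ there are solutions of $\E(f_k)=0$ with frequencies in $M_k$ such that
\[ \Big\|f_k/\epsilon_k-\sum_ja_j\sin(\xi_j^k\cdot\theta)\Big\|_2\to0 . \]
In particular the $L_{f_k}$ are $S$-invariant minimal Lagrangian tori which locally converge to $L$.
\end{lem}
{\bf Proof:} Let $X_s$ be the Banach space of real odd functions with frequencies in $M_k$ and finite norm $\|\cdot\|_s$. The expression $\E(f)-f$ is a convergent power series in $(\nabla f,D^2f)$, odd in $D^2f$, and the norm $\|\cdot\|_0$ is submultiplicative. So $\E$ is an analytic map from a ball in $X_2$ to $X_0$, with radius and bounds independent of $k$. With $\Box=\Delta+1$, and summing over repeated indices, its expansion is
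\begin{gather*}
\E(f)=\Box f+\tfrac12Q(f,f)+\E_3(f)+O(\|f\|_2^4),\\
Q(f,f')=C_{ijl}(f_lf'_{ij}+f'_lf_{ij}),\qquad \E_3(f)=\tfrac12D_{ijlm}f_lf_mf_{ij}-\tfrac13\tr(D^2f)^3 .
\end{gather*}

Let $\Pi$ be the projection onto the frequencies in $\Sigma_k$. On the kernel of $\Pi$ the operator $\Box^{-1}:X_0\to X_2$ is bounded independently of $k$. So for small $v\in\Pi X_2$ the equation $(1-\Pi)\E(v+w)=0$ has a small solution $w=w(v)\in\ker\Pi$, analytic in $v$ with uniform bounds. By (A3) we have $\Pi Q(v,v)=0$, and hence
\[ w=-\tfrac12\Box^{-1}Q(v,v)+O(\|v\|_2^3). \]
Put $v=\epsilon_kV$. The remaining equation $\Pi\E(v+w)=0$ becomes
\begin{equation}\label{red}
\epsilon_k^{-2}\Box V+\mathcal T(V)+O(\epsilon_k)=0,
\end{equation}
where $\mathcal T(V)=\Pi\big[\E_3(V)-\frac12Q(V,\Box^{-1}Q(V,V))\big]$. The last two terms of (\ref{red}) are uniformly bounded and uniformly Lipschitz on bounded sets.

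Write $V=\sum_jx_j\sin(\xi_j^k\cdot\theta)+V'$, where $V'$ contains the other frequencies of $\Sigma_k$ and $x$ lies in a fixed ball around $a$. On those other frequencies $\epsilon_k^2\Box^{-1}$ has norm $o(1)$, by (A2). So the contraction principle solves the corresponding part of (\ref{red}). The solution $V'(x)$ is continuous in $x$ and tends to $0$ uniformly. We are left with $q$ real equations $F^k_i(x)=0$, the coefficients of $\sin(\xi_i^k\cdot\theta)$ in (\ref{red}).

Let us find the limit of $F^k$. Put $e_m=e^{im\cdot\theta}$, and let $z_\xi$ be the coefficient of $e_\xi$ in $\sum x_j\sin(\xi_j\cdot\theta)$. Thus $z_\xi z_{-\xi}=x_j^2/4$ for $\xi=\xi_j$. By independence over $\Q$, for large $k$ only the triples of frequencies $\{\xi,\eta,-\eta\}$, $\eta=\xi_j$, contribute to the frequency $\xi=\xi_i$. Suppose first that $j\neq i$. We list the coefficients of $z_\xi z_\eta z_{-\eta}e_\xi$.

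The first term of $\E_3$ assigns the coefficient $\frac12D(m,m',m'',m'')$ to an ordered triple $(m,m',m'')$. The six orderings sum to $-D(\xi,\xi,\eta,\eta)$. The second term assigns $\frac13(m\cdot m')(m'\cdot m'')(m''\cdot m)$, and the sum is $2(\xi\cdot\eta)^2$. Next,
\[ Q(e_m,e_{m'})=-iC(m,m',m+m')e_{m+m'},\qquad\mbox{so}\quad Q(e_\eta,e_{-\eta})=0. \]
With $c=C(\xi,\eta,\xi+\eta)$, the coefficient of $z_\xi z_\eta e_{\xi+\eta}$ in $-\frac12\Box^{-1}Q(V,V)$ is $ic/(1-|\xi+\eta|^2)$. Also $Q(e_{-\eta},e_{\xi+\eta})=ic\,e_\xi$. The product is $c^2/(1+2\xi\cdot\eta)$, and there is a similar term with $\eta$ replaced by $-\eta$. The total is $b(\xi,\eta)$. For $j=i$ there are half as many orderings, and the total is $\frac12b(\xi,\xi)$.

Together with (A1), this shows that uniformly in $x$
\[ F^k_i(x)\to\tfrac14x_i\sum_jB_{ij}(x_j^2-a_j^2). \]
The limit map has a non-degenerate zero at $a$. By degree theory $F^k$ has zeros converging to $a$, and these give the $f_k$. Since $M_k$ is rational and lies in $W$, the graphs are $S$-invariant tori. They converge because $\|\cdot\|_2$ controls all derivatives. Q.E.D.

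\subsection{The twist matrix}
For unit vectors $\xi$ we have $b(\xi,\xi)=\mathcal P(\xi)$, where $\mathcal P$ is the sextic
\[ \mathcal P(\xi)=|\xi|^2\big(2|\xi|^4-D(\xi,\xi,\xi,\xi)\big)+\tfrac43C(\xi,\xi,\xi)^2 . \]

\begin{lem}\label{twist}
The matrix $B$ is defined and invertible on an open dense subset of $\Sp^q$ in each of the following cases:

i) $\mathcal P$ does not vanish identically on $W$, and $q$ is arbitrary.

ii) $W$ is arbitrary and $q=r$.

\noindent Moreover $\mathcal P$ does not vanish identically on $\R^n$.
\end{lem}
{\bf Proof:} $\det B$ is a rational function on the connected analytic manifold $\Sp^q$, so it is enough to find one point where it is defined and non-zero. Let $\mathbf 1$ be the matrix with all entries $1$. If $\mathcal P(\xi)\neq0$, take all the $\xi_j$ equal to $\xi$. Then $B=\mathcal P(\xi)(\mathbf 1-\frac12I)$ is invertible. This proves i).

Suppose that $\mathcal P=0$ on $W$. Since $r\geq2$, the polynomial $|\xi|^2$ is irreducible over $\R$, so it divides $C(\xi,\xi,\xi)$ on $W$. Hence for some $p\in W$ and all $\xi\in W$
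\[ C(\xi,\xi,\xi)=3(p\cdot\xi)|\xi|^2,\qquad D(\xi,\xi,\xi,\xi)=2|\xi|^4+12(p\cdot\xi)^2|\xi|^2 . \]
For orthonormal $\xi,\eta\in W$, polarization gives
\[ C(\xi,\eta,\xi\pm\eta)=p\cdot\eta\pm p\cdot\xi,\qquad D(\xi,\xi,\eta,\eta)=\tfrac23+2(p\cdot\xi)^2+2(p\cdot\eta)^2 . \]
So $b(\xi,\eta)=-\frac23$. At an orthonormal basis of $W$ we get $B=-\frac23(\mathbf 1-I)$, which is invertible. This proves ii).

Finally suppose that $\mathcal P=0$ on $\R^n$. The first identity in (\ref{trace}) gives $(n+2)p=0$, so $C=0$. The second then gives $\frac23(n+2)=2$, contrary to $n\geq2$. Q.E.D.

\subsection{The lattice of frequencies}
\begin{lem}\label{lattice}
Every non-empty open set $U\subset\Sp^q$ contains a point $(\xi_j)$ such that the $\xi_j$ are linearly independent over $\Q$ and have an admissible sequence for every $d\in\R^q$.
\end{lem}
{\bf Proof:} Split $W=\R^{r-1}\times\R$ orthogonally. The claim is unaffected by changing the sign of a $\xi_j$. So we may assume that $U$ contains a point of the form
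\[ \xi_j=(\tau n_j,\sigma(|n_j|^2)),\qquad \sigma(l)=\sqrt{1-\tau^2l}, \]
where $\tau>0$ and the $n_j\in\Z^{r-1}$ have distinct lengths. After a small change we may take $\tau$ transcendental. Let $\mathcal I$ be the finite set of integers $l\geq0$ with $\tau^2l<1$. Note that $\tau^2l\neq1$ for every integer $l$. As algebraic functions of $\tau$, the $\sigma(l)$ with $l\in\mathcal I$ are linearly independent, because their branch points differ. Hence their values at our $\tau$ are linearly independent over $\Q$. So are the $\xi_j$.

Write $\sigma_j=\sigma(|n_j|^2)$. Choose $\beta\in\R^{r-1}$ with $1,\beta_1,\ldots,\beta_{r-1}$ independent over $\Q$. By Kronecker's theorem there are real numbers $t_k\geq k$ such that, modulo $1$,
\[ t_k\sigma_j=\beta\cdot n_j-\frac{d_j}{2k\sigma_j}+O(k^{-2}), \]
and $t_k\sigma(l)=\frac12+O(k^{-2})$ for the remaining $l\in\mathcal I$. Put $\epsilon_k^2=1/(kt_k)$ and
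\[ M_k=\big\{(\tau n',(\beta\cdot n'+i)/t_k)\ :\ n'\in\Z^{r-1},\ i\in\Z\big\}. \]
This lattice contains vectors $\xi_j^k=\big(\tau n_j,\ \sigma_j+\epsilon_k^2(d_j/(2\sigma_j)+o(1))\big)$. They satisfy (A1).

To check (A2), let $m=(\tau n',s)\in M_k$. Replacing $m$ by $-m$ we may assume that $s\geq0$. If $|n'|^2\notin\mathcal I$ then $|m|^2-1\geq c$, where $c$ denotes a positive constant independent of $k$ and $m$. Otherwise $n'$ lies in a finite set and
\[ \big||m|^2-1\big|\geq c\,|s-\sigma(|n'|^2)|. \]
Modulo $1$, the number $t_k(s-\sigma(|n'|^2))$ converges to $\beta\cdot(n'-n_j)$ if $|n'|=|n_j|$ for some $j$, and to $\beta\cdot n'-\frac12$ otherwise. The limit is not an integer unless $n'=n_j$. If $n'=n_j$ and $m\neq\xi_j^k$, then $t_k|s-\sigma_j|\geq\frac12$ for large $k$. So for large $k$ and all $m\neq\pm\xi_j^k$ we have $\big||m|^2-1\big|\geq c/t_k=ck\epsilon_k^2$.

For small $\rho$, the last coordinate of each element of $\Sigma_k$ is within $O(\rho)$ of some $\pm\sigma(l)$, $l\in\mathcal I$. By independence over $\Q$, no sum $\pm\sigma(l)\pm\sigma(l')\pm\sigma(l'')$ vanishes. This gives (A3).

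Finally, move $M_k$ and the $\xi_j^k$ by a linear map of $W$ which is within $\epsilon_k^3$ of the identity and takes a basis of $M_k$ to rational vectors. Conditions (A1)--(A3) persist, with $\rho$ halved. Q.E.D.

\subsection{Symmetries of the tori}
\begin{lem}\label{sym}
Let $q\geq r$. There is an open dense set $U\subset\Sp^q$ such that for $(\xi_j)\in U$ and large $k$, the algebra of Killing fields of the tori of Lemma \ref{exist} is exactly $\fs$.
\end{lem}
{\bf Proof:} Put $h=\sum a_j\sin(\xi_j\cdot\theta)$. We will find $\delta_k\to0$ and coordinates on $L_{f_k}$, in which $\fs$ acts by translations, such that
\begin{equation}\label{gam}
g_{f_k}=I+\delta_k(\gamma_k+o(1))\quad\mbox{in the norm }\|\cdot\|.
\end{equation}
Here $\gamma_k$ will be a trigonometric polynomial whose frequencies and coefficients converge to those of a trigonometric polynomial $\gamma$, with distinct frequencies having distinct limits. Call a frequency $m\neq0$ \emph{essential} if $\hat\gamma(m)(e,e)\neq0$ for some $e\perp m$.

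We first show that the lemma follows if the essential frequencies span $W$. Suppose that infinitely many of the tori have a Killing field outside $\fs$. By Lemma \ref{kill}, after passing to a subsequence, they have Killing fields $X_k$ converging uniformly to a constant unit vector $\zeta\in W$. The functions
\[ \delta_k^{-1}(|\lambda_e|^2_{g_{f_k}}-|e|^2)=-\gamma_k(e,e)-2e\cdot\mathcal R\big[\tfrac12(\tr\gamma_k)e-\gamma_ke\big]+o(1) \]
are invariant under $X_k$. They converge on compact sets to a trigonometric polynomial, which is therefore invariant under translation along $\zeta$. If $e\perp m$, its coefficient at $m$ is $-\hat\gamma(m)(e,e)$. So $\zeta$ is orthogonal to all the essential frequencies, a contradiction.

It remains to establish (\ref{gam}). Write $C_y=C(y,\cdot,\cdot)$. We have
\[ H(y)=I-C_y+C_y^2-\tfrac12D(y,y,\cdot,\cdot)+O(|y|^3). \]

{\bf Case 1:} For some $\xi\in\Sp$ the form $C_\xi$ is non-zero on $\xi^\perp\subset\R^n$. This then holds on an open dense subset of $\Sp$. By (\ref{metric}), we have (\ref{gam}) with $\delta_k=\epsilon_k$ and $\gamma=-C_{\nabla h}$. On an open dense subset of $\Sp^q$ all the $\xi_j$ are essential and they span $W$.

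{\bf Case 2:} $C_\xi$ vanishes on $\xi^\perp$ for all $\xi\in\Sp$. Since $C_\xi$ is trace free, $C(\xi,\xi,\xi)=0$, so $C$ vanishes on $W$. Also $C(\xi,X,X')=0$ for $X,X'\in\fs$. For $X\in\fs$ the form $C_X$ vanishes on orthogonal pairs in $W$, so on $W$ it is a multiple of the inner product. Thus there is $p\in\fs$ with $C_y=y\otimes p+p\otimes y$ for all $y\in W$. For $f=f_k$ this gives
\[ H(\nabla f)(d\theta,d\theta)=|d\theta-p\,df|^2+|\nabla f|^2(p\cdot d\theta)^2-\tfrac12D(\nabla f,\nabla f,d\theta,d\theta)+O(\epsilon_k^3). \]
Use the coordinates $\theta'=\theta-f(\theta)p$. As $p\in\fs$, this change leaves every $\fs$-invariant function unchanged, and it descends to a diffeomorphism of the torus. In the new coordinates (\ref{gam}) holds with $\delta_k=\epsilon_k^2$ and
\[ \gamma=|\nabla h|^2\,p\otimes p-\tfrac12D(\nabla h,\nabla h,\cdot,\cdot)+(D^2h)^2 . \]
Let $\xi=\xi_i$ and $\eta=\pm\xi_j$ with $i\neq j$. The vector $e=\xi-\eta$ is orthogonal to $\xi+\eta$ and to $p$. By independence over $\Q$, $\hat\gamma(\xi+\eta)(e,e)$ is a non-zero multiple of
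\[ D(\xi,\eta,e,e)+2(\xi\cdot\eta)(\xi\cdot e)(\eta\cdot e). \]
This polynomial is not identically zero on $\Sp^2$. Indeed, take orthonormal $v,v'\in W$, and put $\xi=v\cos t+v'\sin t$ and $\eta=v\cos t-v'\sin t$. After division by $4\sin^2t$ the polynomial becomes
\[ D(v,v,v',v')\cos^2t-D(v',v',v',v')\sin^2t-2\cos2t\,\sin^2t, \]
in which $\cos4t$ has coefficient $\frac12$. So on an open dense subset of $\Sp^q$ all the vectors $\xi_i\pm\xi_j$, $i\neq j$, are essential, and they span $W$. Q.E.D.

\medskip
We can now put the pieces together.

\begin{thm}
Let $N^{2n}$, $n\geq 2$, be a compact K-E manifold with $Ric=g$ and an effective $T^n$-action, and let $L$ be its minimal orbit.

i) Let $S\subset T^n$ be a subtorus. A sequence of non-flat $S$-invariant immersed minimal Lagrangian tori locally converging to $L$ exists if and only if $S\neq T^n$ and the Lie algebra of $S$ is not the kernel of a root. In that case the tori can be chosen so that the identity component of the isometry group of each of them is exactly $S$.

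ii) Let $h$ be any solution of $\Delta h+h=0$ on the universal cover of $L$. There are immersed minimal Lagrangian tori $L_{f_k}$ with finite isometry groups, locally converging to $L$, and positive numbers $\epsilon_k\to0$, such that $f_k/\epsilon_k\to h$ in $C^\infty$ on compact sets.
\end{thm}
{\bf Proof:} i) A $T^n$-invariant graph is an orbit, so it is flat. Lemmas \ref{root} and \ref{ode} settle the case of codimension one. If $S$ has codimension $r\geq2$, take $q=r$. Apply Lemma \ref{lattice} to the intersection of the open dense sets of Lemmas \ref{twist} and \ref{sym}, and then apply Lemma \ref{exist} with all $a_j=1$. The resulting tori have algebra of Killing fields $\fs$, and $S$ acts freely on them. They are not flat because $\dim\fs<n$.

ii) Take $W=\R^n$. Fix a ball, an order of differentiability and an error $\delta>0$. All approximations below refer to these. The function $h$ is approximated by a finite sum
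\[ \sum_{j=1}^qa_j\sin(\xi_j\cdot\theta+\varphi_j),\qquad|\xi_j|=1 . \]
To see this, truncate the expansion of $h$ in Bessel functions and spherical harmonics, write each term as an integral of plane waves over the unit sphere, and pass to Riemann sums. By adding small terms and changing phases we may assume that $q\geq n$ and $a_j>0$.

By Lemma \ref{twist}, the twist matrix is generically invertible for this $q$. Using Lemma \ref{lattice}, we move the $\xi_j$ slightly so that Lemmas \ref{exist} and \ref{sym} apply. As the $\xi_j$ are now independent over $\Q$, Kronecker's theorem gives $\theta_0\in\R^n$ with $\xi_j\cdot\theta_0$ as close as we like to $\varphi_j$ modulo $2\pi$, for all $j$.

Let $f_k$ be the solutions of Lemma \ref{exist}. Their translates $f_k(\cdot+\theta_0)$ are again solutions, and on compact sets
\[ f_k(\theta+\theta_0)/\epsilon_k\to\sum_ja_j\sin(\xi_j\cdot\theta+\xi_j\cdot\theta_0). \]
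The limit is within $\delta$ of $h$ if the preceding approximations are fine enough. For large $k$ the tori have no non-zero Killing fields, so their isometry groups are finite. A diagonal argument over balls, orders and errors completes the proof. Q.E.D.

\medskip
{\bf Remark:} The same proof gives an equivariant form of ii). If $S$ has codimension at least two and the non-zero sextic $\mathcal P$ does not vanish identically on $\fs^\perp$, then every $\fs$-invariant $h$ is a rescaled limit of tori with algebra of Killing fields $\fs$. We have not proved this equivariant form when $\mathcal P$ vanishes on $\fs^\perp$. Nor have we determined which finite groups occur in ii).

\end{document}
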